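# Exact Algorithms for Shortest Descending Paths in Terrains and Shortest Paths in Weighted Regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the shortest descending path problem on general polyhedral terrains can be solved exactly in polynomial time on a real RAM. For a terrain with $n$ vertices and $b$-bit integer coordinates, $O(n^5+n^4\log b)$ operations suffice to find the face sequence of a shortest descending path and to compare its length exactly with a given rational number. The same method solves the Weighted Region Problem exactly in $n^{O(1)}\log b$ operations. The polynomial time algorithms previously known for these problems are approximation schemes.

## 1 Introduction

A path on a terrain is *descending* if it never gains height. The *Shortest Descending Path (SDP) Problem*, posed by de Berg and van Kreveld [7], asks for the shortest such path between two given points $s$ and $t$. Ahmed et al. [1] gave approximation schemes whose running times depend on the geometry of the terrain. Cheng and Jin [10] then found a $(1+\epsilon)$-approximation in $O(n^4\log(n/\epsilon))$ time. The complexity of the exact problem has remained open [3, 15], even when the faces used by the path are given. The *Weighted Region Problem*, in which each face of a planar subdivision has its own cost per unit length, is in a similar state. It has had approximation schemes since the work of Mitchell and Papadimitriou [17], but efficient exact algorithms only in special cases [8].

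In this paper we give exact polynomial time algorithms for both problems. The word "exact" needs explanation, because the bends of a weighted shortest path cannot in general be expressed by radicals [12]. Our algorithms do three things.

1. They return a sequence of edges such that the cheapest path visiting those edges in order is *exactly* a shortest path. The sequence defines the path as the solution of an explicit convex program.
2. They decide whether the optimal cost is less than, equal to, or greater than a given rational number.
3. For any $\ell$, they locate the nodes of an exact shortest path to within $2^{-2^\ell}$.

Suppose the input has $n$ vertices and consists of $b$-bit integers. The first two tasks take $O(n^5+n^4\log b)$ operations for the SDP problem (Theorem 15) and $n^{O(1)}\log b$ operations for the Weighted Region Problem (Theorem 18). The third takes a number of operations polynomial in $n$, $\log b$ and $\ell$. The algorithms are deterministic and need no general position assumption.

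We use the real RAM with $+,-,\times,\div,\sqrt{\ }$ and comparisons at unit cost, and no floor function. This is the model in which Euclidean shortest paths among polygons are found in polynomial time. We do not prove polynomial *bit* complexity, which would settle a form of the sum of square roots problem. On a Turing machine, our results place both decision problems in $\mathsf P^{\mathrm{PosSLP}}$.

The main ingredient is an algorithm that finds the cheapest path through given edges, to within error $\eta$, in time that depends on $\eta$ only through $\log\log(1/\eta)$. This is fast enough to get below the smallest possible difference between the costs of two routes.

Section 2 contains definitions, earlier work and the algebraic facts we need. Section 3 treats a given sequence of edges. Sections 4 and 5 solve the two problems, Section 6 discusses the Turing model, and Section 7 lists open questions.

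## 2 Preliminaries

### 2.1 Terminology

The *surface* is a triangulated polygon, possibly with holes, or a terrain over such a polygon. The faces containing any one point are thus connected through edges containing that point. There are $n$ vertices, at most $3n$ edges and at most $2n$ faces. The points $s\ne t$ are vertices. Coordinates, weights, and the numerator and denominator of the given rational are integers of at most $b\ge2$ bits. Logarithms have base 2.

We write $h(p)$ for the height of $p$, and $x^+=\max(x,0)$. The *cost* of a segment from $p$ to $q$ in a face $f$ is
$$w_f\,|pq|+\lambda\,\bigl(h(q)-h(p)\bigr)^+ . \tag{1}$$
For weighted regions, $w_f$ is a positive integer and $\lambda=0$. For descending paths, $w_f=1$ and $\lambda$ is a large integer chosen in Section 4. Within a face, cost satisfies the triangle inequality and is additive along a segment.

A *directed edge* is an edge together with a direction of crossing. It has a left and a right endpoint and, unless it is on the boundary, a face *behind* and a face *ahead*. The third vertex of either face is its *apex*. If a directed edge has endpoints $(a,a')$, listed left to right, and the face ahead has apex $v$, then its *successors* are $(a,v)$ and $(v,a')$.

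A *sleeve from $s$* is a sequence $\sigma=(e_1,\dots,e_k)$ of directed edges, each a successor of the previous one, such that the face behind $e_1$ has apex $s$. Edges may repeat. Its *length* is $|\sigma|=k$. A path $(s,p_1,\dots,p_k)$ *follows* $\sigma$ if $p_i\in e_i$ for all $i$. Its nodes may coincide, and its $i$th segment is charged in the face behind $e_i$. For $p\in e_k$, let $c_\sigma(p)$ be the least cost of such a path ending at $p$.

We compute these costs in the following form. A *chain program* has $k$ steps. Each step is *left* or *right*, and the first is left. Step $i$ has coefficients $a_i,d_i\in\mathbb R^3$ and $\alpha_i,\beta_i\in\mathbb R$. Put
$$g_i(x,u)=|u\,a_i-x\,d_i|+(\alpha_iu-\beta_ix)^+ .$$
Let $\phi_i(x,u)$ be $g_i(x,u)$ for a left step and $g_i(1-x,1-u)$ for a right step. For $1\le j\le k$ and $\xi\in[0,1]$ define
$$F_j(\xi)=\min\Bigl\{\sum_{i=1}^j\phi_i(x_{i-1},x_i)\;:\;x_0=1,\ x_1,\dots,x_{j-1}\in[0,1],\ x_j=\xi\Bigr\}.$$
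A sequence satisfying these constraints is a *solution* for $F_j(\xi)$. The *far end* $\xi_j$ of step $j$ is $1$ if the step is left and $0$ if it is right.

To obtain a chain program, take edges $e_0,\dots,e_k$ such that $e_{i-1}$ and $e_i$ lie in a specified common face. They may be equal. Choose a common endpoint of $e_{i-1}$ and $e_i$ as the $i$th *pivot*, and let the path start at the endpoint of $e_0$ other than the first pivot. Parametrize the edges affinely by $[0,1]$, so that the start has parameter 1 and each pivot has the same parameter on both of its edges. Call a step left if that parameter is 0, and right otherwise. Writing both ends of the $i$th segment relative to the pivot turns (1) into $\phi_i$.

For a sleeve, we let $e_0$ join $s$ to the left endpoint of $e_1$. For $j\ge2$, the far end of step $j$ is then the apex ahead of $e_{j-1}$.

### 2.2 Related Work

De Berg and van Kreveld [7] showed how to test whether a descending path exists, and Roy, Das and Nandy [19] studied special terrains. Ahmed and Lubiw approximated the SDP through given faces by convex programming [2]. They also characterized the bend angles of an SDP, and identified the given-faces problem as an obstacle to an exact algorithm [3]. Cheng and Jin [11] approximate paths whose cost combines length and ascent, as (1) does, in time nearly quadratic in $n$ and polynomial in $1/\epsilon$.

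Mitchell and Papadimitriou [17] approximate weighted shortest paths in $O(n^8L)$ time, where $L$ counts the bits of the input numbers and of $\epsilon$. De Carufel et al. [12] proved that the problem is unsolvable by radicals, and de Berg et al. [8] showed that two weights suffice for this. These theorems rule out closed formulas for the path. They do not rule out the three tasks of Section 1.

We use several known ideas. The pruning in Section 4 is the "one angle, one split" rule of Chen and Han [9], in the form developed by Cheng and Jin [10, 11] for paths that do not unfold to straight lines. Renegar [18] and Ye [21] combined bisection with Newton's method to find roots in a doubly logarithmic number of steps. The bound of [18] is polynomial in the degree, which is exponential here. Tiwari [20] used Newton's method with a separation bound to make exact decisions at unit cost, as did Allender et al. [4] and Etessami, Stewart and Yannakakis [13]. Resolving the branches of a computation at an unknown parameter is Megiddo's parametric search [16]. Our contribution is the algorithm of Section 3, which reaches the region of quadratic convergence in polynomial time on every chain program, however degenerate.

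### 2.3 Separating the Optimal Values

We need two facts, both found in [5] (the first is due to [6]).

- *Quantifier elimination.* Consider a formula over the reals with one free variable and a constant number $j$ of quantifier blocks, each with $O(N)$ variables. Suppose its polynomials have degree at most 2 and $B$-bit integer coefficients. Then it is equivalent to a quantifier-free formula whose polynomials have degree $2^{O(N^j)}$ and integer coefficients of $B\,2^{O(N^j)}$ bits.
- *Root separation.* Distinct roots of a nonzero integer polynomial of degree $D$ with $H$-bit coefficients differ by at least $2^{-O(D(H+D))}$.

An *$(N,B)$-value* is either a rational with $B$-bit numerator and denominator, or a sum of numbers $F_k(\xi)$ with $\xi\in\{0,1\}$, taken over chain programs that have $B$-bit integer coefficients and at most $N$ steps in total.

**Lemma 1.** *Distinct $(N,B)$-values differ by at least $\Gamma(N,B)=2^{-B2^{c_0N}}$, where $c_0$ is an absolute constant.*

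*Proof.* Let $V$ be such a sum. Introduce a variable for each norm and each positive part. The set $\{y:y\ge V\}$ is then defined by an existential formula of degree 2 with $O(N)$ variables. Its endpoint $V$ is a root of a nonzero polynomial of the equivalent quantifier-free formula. A rational is a root of a linear polynomial. Given two values, apply root separation to the product of their polynomials. ∎

**Lemma 2.** *For all $k,B,\ell$ there is $\eta=2^{-(B+2^\ell)2^{O(k^3)}}$ with the following property. In a chain program with $B$-bit integer coefficients and $\xi\in\{0,1\}$, every solution of cost at most $F_k(\xi)+\eta$ is within distance $2^{-2^\ell}$ of an optimal solution.*

*Proof.* By compactness, the numbers $\eta\in(0,1]$ with this property form a nonempty interval with left end 0. With $x,x',x''$ ranging over solutions, the interval is defined by
$$\forall x\,\exists x'\,\forall x'':\ \mathrm{cost}(x')\le \mathrm{cost}(x'')\ \wedge\ \bigl(\mathrm{cost}(x)\le \mathrm{cost}(x')+\eta\Rightarrow|x-x'|\le2^{-2^\ell}\bigr).$$
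Put the auxiliary variables of each solution in its own block and eliminate the three blocks. The right end of the interval is a positive root of one of the resulting polynomials, and root separation bounds its distance from 0. ∎

### 2.4 Choosing the Precision

Lemma 1 asks for exponentially many bits of accuracy. An algorithm whose time is proportional to $\log(1/\epsilon)$ needs exponential time to supply them. At least in weighted regions, such small quantities really occur.

**Observation 3.** *There are instances of the Weighted Region Problem with $b=O(n\log n)$ in which a shortest path misses a vertex by a distance that is positive but at most $2^{-2^{\Omega(n)}}$.*

*Proof.* Let $\tan(\omega/2)=1/(4k)$. Take a chain $v_0,\dots,v_{k+1}$ of unit segments with rational endpoints that turns left by $\omega$ at each node. Put $q_0=v_0=s$, and $q_i=2v_i-v_{i+1}$ for $1\le i\le k$. The surface is the union of the triangles $q_{i-1}v_iq_i$, with weights $w_i=\cos^i\omega$. Let $t\in v_kq_k$ be at distance $1/5$ from $v_k$.

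Shoot a ray from $p_0=s$ that obeys Snell's law. Let it meet the line $v_iq_i$ at $p_i$, let $x_i=|v_ip_i|$, and let $\theta_i$ be the angle between $p_{i-1}p_i$ and $v_{i-1}v_i$. Then
$$\cos\theta_{i+1}=\frac{\cos(\theta_i+\omega)}{\cos\omega},\qquad x_i=(1+x_{i-1})\frac{\sin\theta_i}{\sin(\theta_i+\omega)} .$$
Increase $\theta_1$ from 0 until $\theta_k=\omega/4$. Throughout, $\theta_{i+1}^2/2\ge1-\cos\theta_{i+1}\ge\tan\omega\sin\theta_i\ge\omega\theta_i/2$, so $\theta_i/\omega\le(\theta_{i+1}/\omega)^2$. Also $x_i\le2(1+x_{i-1})\theta_i/\omega<1$. At the end $x_k\ge1/5$. Hence one of these rays hits $t$, and it has $0<x_1\le2^{1-2^k}$.

The weights decrease, so any path from $s$ to $t$ costs at least $\sum w_i|p_{i-1}p_i|$, where now $p_k=t$ and, for $0<i<k$, $p_i$ is its first point on $v_iq_i$. This sum is convex, and its gradient vanishes at our ray. So the ray is a shortest path. Finally, triangulate the surface and clear denominators. ∎

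Newton's method doubles the number of correct bits in each step, but only on an interval where the derivative is nearly constant. The path may be doubly exponentially close to a vertex or to a critical angle, so bisection alone cannot find such an interval in time. We will instead locate the singularities one by one, and determine the order of magnitude of our distance from each.

## 3 Solving a Chain Program using Nested Brackets

Fix $0<\eta\le1$ and $\xi\in[0,1]$. Consider a chain program with $k\le K$ steps and real coefficients of norm at most $W$, where $W\ge1$. We look for a solution of cost at most $F_k(\xi)+\eta$. Let
$$\mu=\frac{\eta}{17K^2W},\qquad R=\frac1\mu,\qquad\delta=\mu^{8k+1},\qquad m=\log K+\log\log\frac{4W}{\eta}.$$
Note that $\log\log(18k/\delta)=O(m)$. Divide all coefficients by $W$. Each $g_i$ is now 2-Lipschitz in each argument, and the permitted error is $17K^2\mu$.

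Replace $g_i$ by the convex function
$$\hat g_i(x,u)=\sqrt{|ua_i-xd_i|^2+\mu^2(x^2+u^2)}+(\alpha_iu-\beta_ix)^+\qquad(0\le u\le Rx),$$
with value $+\infty$ elsewhere. Define $\hat\phi_i$ and $\hat F_j$ as before, but allow the last variable $x_j$ to be any real number. Let $\hat F_0$ be $0$ at $1$ and $+\infty$ elsewhere. Each $\hat F_j$ is convex and nonnegative.

Put $\psi_i(r)=\hat g_i(1,r)$, so that $\hat g_i(x,rx)=x\psi_i(r)$ for $x\ge0$ and $0\le r\le R$. Let
$$\psi_i^*(y)=\max_{0\le r\le R}\bigl(ry-\psi_i(r)\bigr).$$
Define $G_i(y)=\psi_i^*(y)$ for a left step and $G_i(y)=-\psi_i^*(-y)$ for a right step. This function plays the role of Snell's law.

**Lemma 4.** *The function $G_i$ is continuously differentiable, and $G_i'(y)\in[0,R]$ is the unique maximizing $r$ in its definition. Moreover:*

*(i) $G_i'$ is $R^8$-Lipschitz. It is nondecreasing for a left step and nonincreasing for a right step.*

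*(ii) At most four breakpoints divide $\mathbb R$ into closed pieces. On each piece, either $G_i'$ is constant or*
$$|G_i''(y)|=\kappa\,\bigl((y-y^-)(y^+-y)\bigr)^{-3/2}, \tag{2}$$
*where $\kappa>0$ and the piece lies in the open interval $(y^-,y^+)$.*

*(iii) The breakpoints, and the values of $G_i,G_i',G_i''$ on a piece, can be computed in $O(1)$ operations.*

*Proof.* By symmetry consider a left step, and drop the index. Let $A=|a|^2+\mu^2$, $E=a\cdot d$, $C=|d|^2+\mu^2$ and $q(r)=Ar^2-2Er+C$. Then $\Delta=AC-E^2\ge\mu^4$ and $(\sqrt q)''=\Delta q^{-3/2}>0$. So $\psi$ is strictly convex. The maximizer $\rho(y)$ is therefore unique, continuous and nondecreasing, and $G'=\rho$.

The positive part splits $[0,R]$ into at most two intervals. On each of them $\psi(r)=\sqrt{q(r)}+\gamma r+\text{const}$ for some $\gamma$. Its derivative $y=\gamma+(Ar-E)/\sqrt q$ maps the interval onto a closed piece, on which $\rho$ is the inverse map. Between and beyond these pieces $\rho$ is constant.

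From $Aq=(Ar-E)^2+\Delta$ we get $A-(y-\gamma)^2=\Delta/q>0$. Hence
$$\rho(y)=\frac1A\Bigl(E+(y-\gamma)\sqrt{\frac{\Delta}{A-(y-\gamma)^2}}\Bigr),\qquad \rho'(y)=\frac{q^{3/2}}\Delta=\frac{\sqrt\Delta}{(A-(y-\gamma)^2)^{3/2}} .$$
This gives (ii), with $y^\pm=\gamma\pm\sqrt A$, and also (iii). Finally $q\le2R^2$ on $[0,R]$, so $\rho'\le R^4/\mu^4=R^8$. ∎

### 3.1 Algorithm

#### 3.1.1 Shooting

For a real parameter $\tau$, first compute backward
$$y_k=\tau,\qquad r_i=G_i'(y_i),\qquad y_{i-1}=G_i(y_i).$$
Then compute forward from $x_0=1$
$$u_i=\begin{cases}r_ix_{i-1}&\text{for a left step,}\\ 1-r_i(1-x_{i-1})&\text{for a right step,}\end{cases}\qquad x_i=\text{the point of }[0,1]\text{ nearest to }u_i .$$
All these are continuous functions of $\tau$, and together they take $O(k)$ operations to evaluate. We want $\tau$ such that $u_k(\tau)$ is close to $\xi$.

#### 3.1.2 Search Phase

A *bracket* is an interval $I=[p,q]$ with $u_k(p)\le\xi\le u_k(q)$. We start from $[-9k,9k]$. To *probe* an interior point of $I$ is to evaluate $u_k$ there and replace $I$ by one of its two parts that is a bracket. Probing any other point does nothing. **The search ends as soon as $|I|\le\delta$.** It uses three procedures.

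**Halve.** Probe the midpoint.

**Center.** Halve $I=[p,q]$. Suppose the left half remains; the other case is symmetric. Probe $p+\delta$. Unless the search has ended, the bracket is now $[p+\delta_1,p+\delta_2]$ with $\delta_1\ge\delta$. Repeatedly probe $p+\sqrt{\delta_1\delta_2}$, updating $\delta_1$ and $\delta_2$, until $\delta_2\le\frac43\delta_1$.

**Cut$(g,c)$.** Here $g$ is monotone on $I$. Do nothing if $g$ takes equal values at the two ends of $I$, or if $g-c$ has the same strict sign at both. Otherwise apply Newton's method to $g-c$, starting at the midpoint $\theta_0$ and replacing each iterate by the nearest point of $I$. Stop at the first iterate $\theta_j$ with $(3/4)^{2^j}|I|<\delta/2$. Probe $\theta_j-\delta/2$ and $\theta_j+\delta/2$.

The search proceeds as follows.

1. For $i=k,\dots,1$: run Cut$(y_i,c)$ for each breakpoint $c$ of $G_i$. Then run Center, Halve, Halve, Center, Halve.
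2. For $i=1,\dots,k$: run Center and Halve. If $i<k$, run Cut$(u_i,0)$ and Cut$(u_i,1)$.
3. Run Cut$(u_k,\xi)$.

When it ends, it returns any point $\tau$ of the bracket.

#### 3.1.3 Recovery Phase

Assume that solutions for $F_j(\xi_j)$, $1\le j<k$, have already been computed with the same $\mu$. Shoot with the returned $\tau$. Let $j<k$ be the largest index with $u_j\ne x_j$, and let $j=0$ if there is none.

If $j>0$ then $x_j=\xi_j$, because $u_j\ge0$ for a left step and $u_j\le1$ for a right step. Output the stored solution for $F_j(\xi_j)$, or just $x_0$ if $j=0$, followed by $x_{j+1},\dots,x_{k-1},\xi$.

### 3.2 Correctness and Analysis

**Lemma 5.** *For $\xi\in[0,1]$ and $j\ge1$, we have $F_j(\xi)\le\hat F_j(\xi)\le F_j(\xi)+6j\mu$.*

*Proof.* The first inequality holds because $g_i\le\hat g_i$. For the second, take an optimal solution and move each of $x_1,\dots,x_{j-1}$ to the nearest point of $[\mu,1-\mu]$. This adds at most $4\mu$ per step. Every constraint $0\le u\le Rx$ now holds, and passing from $g_i$ to $\hat g_i$ adds at most $2\mu$ per step. ∎

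**Lemma 6.** *For every $\tau$ and $i\ge1$, the function $\hat F_i(u)-y_iu$ is minimized over $\mathbb R$ at $u_i$, and over $[0,1]$ at $x_i$. Moreover,*
$$\hat F_i(u_i)=\hat F_{i-1}(x_{i-1})+\hat\phi_i(x_{i-1},u_i).$$

*Proof.* We use induction. The claim about $x_i$ is trivial for $i=0$. For $i\ge1$ we must minimize $\hat F_{i-1}(x)+\hat\phi_i(x,u)-y_iu$ over $x\in[0,1]$ and $u\in\mathbb R$.

For a left step write $u=rx$ with $r\in[0,R]$. The expression becomes
$$\hat F_{i-1}(x)-x\bigl(ry_i-\psi_i(r)\bigr).$$
For a right step write $1-u=r(1-x)$. It becomes
$$\hat F_{i-1}(x)-(1-x)\bigl(-ry_i-\psi_i(r)\bigr)-y_i .$$
In both cases $r=r_i$ is optimal for every $x$, and leaves $\hat F_{i-1}(x)-y_{i-1}x$ plus a constant. By induction $x=x_{i-1}$ is optimal. This proves both claims about $u_i$. The claim about $x_i$ follows from the convexity of $\hat F_i$. ∎

**Lemma 7.** *The interval $[-9k,9k]$ is a bracket, and $u_k$ is an $R^{8k}$-Lipschitz function of $\tau$.*

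*Proof.* Suppose step $k$ is left. Since $\psi_k$ is 3-Lipschitz, $r_k=0$ at $\tau=-9k$, and so $u_k=0$ there. Taking $x_1=\dots=x_{k-1}=1/2$ and using $\hat g_i(x,u)\le3(x+u)$ shows that $\hat F_k(2)\le9k$. At $\tau=9k$, Lemma 6 gives
$$-9k\,u_k\le\hat F_k(u_k)-9k\,u_k\le\hat F_k(2)-18k\le-9k,$$
so $u_k\ge1$. A right step is symmetric, with $-1$ in place of $2$.

Regard $u_i$ and $x_i$ as functions of $y_i$. By Lemma 4 they are $\Lambda_i$-Lipschitz, where $\Lambda_0=0$ and $\Lambda_i=R^8+R^2\Lambda_{i-1}$. Hence $\Lambda_k\le R^{8k}$. ∎

The analysis of the search rests on two notions. A smooth function $g$ on an interval $I$ is *$\nu$-steady* if
$$g\ge0\quad\text{and}\quad|I|\,|g'|\le\nu g\quad\text{on }I .$$
*Steady* means 1-steady. A function $g$ is *tame* if $g'$ or $-g'$ is steady. We use the following rules, which follow from the definition and, for the first, from Gronwall's inequality.

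- A steady function is either identically zero, or positive with maximum less than 3 times its minimum. So a tame function is constant or strictly monotone.
- A $\nu$-steady function is $\nu$-steady on every subinterval, and $\nu/2$-steady on each half.
- A sum of $\nu$-steady functions is $\nu$-steady.
- The product of a $\nu$-steady and a $\nu'$-steady function is $(\nu+\nu')$-steady.
- The $p$th power of a positive $\nu$-steady function is $|p|\nu$-steady.

There is no such rule for differences. The search works because the derivatives of all the shooting functions can be written without cancellation.

**Lemma 8.** *Suppose the search does not end during the call in question.*

*(i) If $g$ is nonnegative and tame before Center, then it is steady afterwards.*

*(ii) If $g$ is tame before Cut$(g,c)$, then afterwards $g$ is constant or $g-c$ has no zero in the bracket.*

*In any case, each call makes $O(m)$ probes and evaluations of $g$ and $g'$.*

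*Proof.* (i) Let $I$ and $J$ be the old and new brackets. Every $\tau\in J$ is at distance at least $\delta_1\ge3|J|$ from both ends of $I$. Since $g$ is monotone and nonnegative on $I$,
$$g(\tau)\ge\delta_1\min_I|g'|\ge\delta_1|g'(\tau)|/3\ge|J|\,|g'(\tau)| .$$
Each probe of the loop replaces $\delta_2/\delta_1$ by its square root. The ratio starts below $18k/\delta$, so there are $O(m)$ probes.

(ii) We may assume that $g-c$ has a unique zero $\theta\in I$. Moving an iterate into $I$ does not increase its distance from $\theta$. By Taylor's theorem and tameness,
$$|\theta_{j+1}-\theta|\le\frac{\max_I|g''|}{2|g'(\theta_j)|}\,|\theta_j-\theta|^2\le\frac{3}{2|I|}\,|\theta_j-\theta|^2 .$$
Since $|\theta_0-\theta|\le|I|/2$, we get $\frac3{2|I|}|\theta_j-\theta|\le(3/4)^{2^j}$. So the iteration stops after $O(m)$ steps with $|\theta_j-\theta|<\delta/2$. After the two probes, the bracket either lies between the probed points, which ends the search, or excludes $\theta$. ∎

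**Lemma 9.** *The search takes $O(k^2m)$ operations and returns $\tau$ with $|u_k(\tau)-\xi|\le\mu$.*

*Proof.* We show that every function passed to Cut is tame on the current bracket. Primes on shooting functions denote derivatives with respect to $\tau$. Steadiness and tameness persist as the bracket shrinks.

*Step 1.* We claim that $y_i'$ is steady at the start of round $i$, and that $r_i$ is steady and tame at its end. Initially $y_k'=1$.

After the cuts of round $i$, the values of $y_i$ lie in a single piece of $G_i$. If $G_i'$ is constant there, then $r_i$ is constant. Otherwise (2) gives
$$|r_i'|=\kappa\,(y_i-y^-)^{-3/2}\,(y^+-y_i)^{-3/2}\,y_i' .$$
The functions $y_i-y^-$ and $y^+-y_i$ are positive and tame, so the first Center makes them steady. Then $|r_i'|$ is 4-steady, and two halvings make $r_i$ tame. The second Center makes $r_i$ steady.

In either case $y_{i-1}'=r_iy_i'$ is now 2-steady, and the last halving makes it steady.

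*Step 2.* We claim that $x_{i-1}'$ is steady at the start of round $i$. Initially $x_0'=0$.

Both $x_{i-1}$ and $1-x_{i-1}$ are nonnegative and tame, so Center makes them steady. By Lemma 4(i), $r_i'\ge0$ for a left step and $r_i'\le0$ for a right step. Therefore
$$u_i'=\begin{cases}|r_i'|\,x_{i-1}+r_i\,x_{i-1}'&\text{for a left step,}\\ |r_i'|\,(1-x_{i-1})+r_i\,x_{i-1}'&\text{for a right step.}\end{cases}$$
Every factor is steady. So $u_i'$ is 2-steady, and it is steady after the halving. After the two cuts, $x_i$ is either constant or equal to $u_i$ on the whole bracket. Hence $x_i'$ is steady.

*Step 3.* Now $u_k$ is tame. Every bracket contains a zero of $u_k-\xi$. By Lemma 8(ii), either $u_k\equiv\xi$ on the bracket, or the search ends with $|I|\le\delta$. Whenever it ends with $|I|\le\delta$, here or earlier, Lemma 7 gives $|u_k(\tau)-\xi|\le R^{8k}\delta=\mu$.

There are $O(k)$ calls, each making $O(m)$ evaluations. By the formulas above, a value or a derivative takes $O(k)$ operations. ∎

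**Theorem 10.** *Consider a chain program with $k\le K$ steps and real coefficients of norm at most $W$, where $W\ge1$. Let $\xi\in[0,1]$, $0<\eta\le1$ and $m=\log K+\log\log(4W/\eta)$. A solution of cost at most $F_k(\xi)+\eta$ can be found in $O(k^3m)$ operations. If the solutions computed for $F_j(\xi_j)$, $j<k$, with the same $K,W,\eta$ are available, then $O(k^2m)$ operations suffice.*

*Proof.* We show by induction on $k$ that the error after scaling is at most $17k^2\mu$. Let $j$ be the index chosen in the recovery phase. By Lemma 6,
$$\hat F_k(u_k)=\hat F_j(x_j)+\sum_{i=j+1}^k\hat\phi_i(x_{i-1},u_i).$$
The stored solution costs at most $\hat F_j(x_j)+17j^2\mu$, and replacing $u_k$ by $\xi$ adds at most $2\mu$. So the output costs at most $\hat F_k(u_k)+17j^2\mu+2\mu$. By Lemmas 5, 6 and 9,
$$\hat F_k(u_k)\le\hat F_k(\xi)+|\tau|\,\mu\le F_k(\xi)+15k\mu .$$
The error is thus at most $17\bigl((k-1)^2+k\bigr)\mu\le17k^2\mu$. The time bounds follow from Lemma 9, applied once or to each prefix in turn. ∎

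## 4 Finding a Descending Path using a Forest of Sleeves

Theorem 10 and Lemma 1 let us compare sleeves exactly. We use these comparisons to reduce the exponentially many sleeves to polynomially many.

Give each edge $e_i$ of a sleeve a letter. The letter is $\mathsf M$ if $i=1$. Otherwise it is $\mathsf L$ if $e_i$ shares its left endpoint with $e_{i-1}$, and $\mathsf R$ if it shares its right endpoint. We write $\sigma\mathsf L$ and $\sigma\mathsf R$ for the two extensions of $\sigma$.

An edge and its letter determine the previous edge, if any. Hence two distinct sleeves ending at the same directed edge differ in some letter when they are read backward. We order them by the first such difference, with $\mathsf L\prec\mathsf M\prec\mathsf R$. Appending the same letters to both preserves this order.

If the face ahead of the last edge of $\sigma$ has apex $v$, the *score* of $\sigma$ is
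$$\operatorname{sc}(\sigma)=c_{\sigma\mathsf L}(v)=c_{\sigma\mathsf R}(v).$$
Of two sleeves ending at the same directed edge, the one with the smaller score *beats* the other. Ties are broken by smaller length, and then by $\prec$.

### 4.1 Algorithm

#### 4.1.1 Growing the Forest

This phase applies to any cost of the form (1), and takes a length bound $K$. Start with the sleeves of length 1 as the roots of a forest. Each directed edge will have at most one *holder*, and initially it has none.

For $j=1,\dots,K-1$, process each sleeve $\sigma$ of length $j$ that is still in the forest and whose last edge $e$ has a face ahead:

1. Create the children $\sigma\mathsf L$ and $\sigma\mathsf R$.
2. If $e$ has no holder, make $\sigma$ its holder.
3. Otherwise compare $\sigma$ with the holder, and make the winner the holder. Let $\sigma'$ be the loser. Delete the subtree of $\sigma'\mathsf R$ if $\sigma'$ precedes the winner in $\prec$, and the subtree of $\sigma'\mathsf L$ if it follows the winner.

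A holder that is deleted from the forest remains the holder until it is beaten. Let $S(s)$ be the set of sleeves in the final forest.

#### 4.1.2 Selecting the Path

Let $D=2^{b+2}$, which exceeds the diameter of the terrain. Grow the forest with
$$K=2n,\qquad w_f=1,\qquad\lambda=3KD .$$
Among the sleeves of $S(s)$ whose last edge contains $t$, choose one that minimizes $c_\sigma(t)$. If $c_\sigma(t)\ge\lambda$, report that there is no descending path. Otherwise return $\sigma$.

### 4.2 Correctness and Analysis

**Lemma 11.** *Let $\sigma\prec\sigma'$ end at the same directed edge, which has a face ahead. For all $p$ on the relevant successor,*
$$c_{\sigma'\mathsf R}(p)-c_{\sigma\mathsf R}(p)\le\operatorname{sc}(\sigma')-\operatorname{sc}(\sigma),\qquad c_{\sigma\mathsf L}(p)-c_{\sigma'\mathsf L}(p)\le\operatorname{sc}(\sigma)-\operatorname{sc}(\sigma').$$

*Proof.* We prove the first inequality; the second is its mirror image. Let $v$ be the apex ahead. Let $P$ be a cheapest path following $\sigma\mathsf R$ to $p$, and $P'$ a cheapest path following $\sigma'\mathsf R$ to $v$.

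Align the sleeves at their ends. From the last position where their letters differ, they have the same directed edges. On the last of these common edges, $P$ is weakly to the right of $P'$, since $v$ is its left endpoint. Let $(a,a')$ be the first common edge on which the node of $P$ is weakly to the right of the node of $P'$, and let $o$ be the apex behind it.

The segments of $P$ and $P'$ that end at these nodes start on the broken line $a\,o\,a'$. Along this line, $P$ starts no later than $P'$. For the first common edge this follows from $\sigma\prec\sigma'$, since the letters $\mathsf L,\mathsf M,\mathsf R$ mean that the segment starts on $ao$, at $o$, and on $oa'$ respectively. For a later edge it follows from the choice of $(a,a')$.

The endpoints of the two segments therefore alternate weakly around the triangle, and the segments meet. Exchange the tails of $P$ and $P'$ at a meeting point, and straighten both paths in that face. The total cost does not increase, so
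$$c_{\sigma'\mathsf R}(p)+c_{\sigma\mathsf R}(v)\le c_{\sigma\mathsf R}(p)+c_{\sigma'\mathsf R}(v).\qquad∎$$

**Lemma 12.** *Suppose the chain programs of the sleeves have $B$-bit integer coefficients. Then $S(s)$ has $O(nK)$ sleeves and is computed in $O(nK^3(K+\log B))$ operations.*

*Moreover, let $p$ lie on a directed edge $e$. If the minimum of $c_\sigma(p)$ over all sleeves from $s$ ending at $e$ is attained by a sleeve of length at most $K$, then it is attained by a sleeve in $S(s)$.*

*Proof.* After each sleeve is processed, only holders have two children. There are at most $2n$ roots and $6n$ holders, so the forest has at most $8n$ leaves. It therefore has at most $8n$ sleeves of length $j$ when round $j$ begins. Thus $O(nK)$ sleeves are created.

For each sleeve created, we compute and store a solution for the far end of its last step. We use Theorem 10 with $W=2^{B+1}$ and $\eta=\Gamma(K,B)/4$. The solutions for its prefixes are available, so this takes $O(K^2(K+\log B))$ operations. These solutions give all scores to within $\eta$. By Lemma 1 they decide every comparison exactly, including equality.

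Among the sleeves attaining the minimum, take those of least length, and let $\sigma^*$ be the first of these in $\prec$. If $\sigma^*\notin S(s)$, then one of its prefixes was the root of a deleted subtree. By symmetry, say $\sigma^*=\sigma\mathsf R\pi$ for a string of letters $\pi$, where $\sigma$ was beaten by some $\sigma'\succ\sigma$.

Apply Lemma 11 at the node that an optimal path following $\sigma^*$ has on the last edge of $\sigma\mathsf R$. This gives
$$c_{\sigma'\mathsf R\pi}(p)-c_{\sigma^*}(p)\le\operatorname{sc}(\sigma')-\operatorname{sc}(\sigma)\le0 .$$
By the optimality of $\sigma^*$, equality holds throughout. Since $\sigma'\succ\sigma$, the sleeve $\sigma'$ must have won by being shorter. Then $\sigma'\mathsf R\pi$ attains the minimum and is shorter than $\sigma^*$, a contradiction. ∎

The *ascent* of a path is the total height it gains. With $w_f=1$, the cost of a path is its length plus $\lambda$ times its ascent.

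**Lemma 13.** *For every path $P$ from $s$ to $t$, some path from $s$ to $t$ follows a sleeve of length at most $2n$ and has no greater length and no greater ascent than $P$.*

*Proof.* Call a sequence of faces $f_1,\dots,f_k$ *admissible* if $s\in f_1$, $t\in f_k$, each $e_i=f_i\cap f_{i+1}$ is an edge, and there are points $p_i\in e_i$ that occur in order along $P$, with repetitions allowed.

Such a sequence exists. Start with a face containing $s$. If the current face does not contain $t$, move to the last point of $P$ in it, and turn around that point to a face that $P$ also visits later. The time of the last visit increases strictly, so this process ends.

Take a shortest admissible sequence. It repeats no face, so $k\le2n$. If $k\ge2$, then also $s\notin f_2$ and $t\notin f_{k-1}$. Let $e_k$ be an edge of $f_k$ through $t$, chosen opposite $s$ if $k=1$. Then $(e_1,\dots,e_k)$ is a sleeve. The path $(s,p_1,\dots,p_{k-1},t)$ follows it and is inscribed in $P$, so its length and ascent are no greater. ∎

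In particular, the least cost $c^*$ of any path from $s$ to $t$ exists, and it is attained on a sleeve of length at most $K$.

**Lemma 14.** *A descending path from $s$ to $t$ exists if and only if $c^*<\lambda$. In that case every path from $s$ to $t$ of cost $c^*$ that follows a sleeve of length at most $K$ is an SDP.*

*Proof.* If a descending path exists, Lemma 13 gives $c^*\le KD<\lambda$.

Conversely, suppose $c^*<\lambda$. Let $(p_0,\dots,p_k)$ be a path of cost $c^*$ following a sleeve $(e_1,\dots,e_k)$ with $k\le K$. Its ascent $A$ is less than 1. Put $z_i=h(p_i)$. For $0<i<k$, let $[L_i,U_i]$ be the range of heights on $e_i$. For $i\in\{0,k\}$ put $L_i=U_i=z_i$.

For $i\le j$ we have $L_j\le z_j\le z_i+A<U_i+1$. Since $L_j$ and $U_i$ are integers, $L_j\le U_i$. Define
$$\bar z_i=\max\Bigl(\min_{j\le i}z_j,\ \max_{j\ge i}L_j\Bigr).$$
This sequence is nonincreasing, and it satisfies $L_i\le\bar z_i\le U_i$ and $|\bar z_i-z_i|\le A$.

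Move each $p_i$ along $e_i$ to height $\bar z_i$. The two ends, and the nodes on level edges, stay in place. Every other edge spans a height of at least 1, so each node moves by at most $AD$. The new path is descending, and is longer by at most $2KAD$. If $A>0$, this is less than the penalty $\lambda A$ that was removed, which contradicts optimality.

So $A=0$. On descending paths cost equals length, so the path is an SDP. ∎

**Theorem 15.** *Let $s$ and $t$ be vertices of a terrain with $n$ vertices and $b$-bit integer coordinates. In $O(n^5+n^4\log b)$ real RAM operations one can decide whether there is a descending path from $s$ to $t$ and, if there is one:*

*(i) find a sleeve in which the shortest descending path from $s$ to $t$ is an exact SDP of the terrain, and*

*(ii) compare the length of the SDP exactly with a rational having $b$-bit numerator and denominator.*

*For any $\ell$, the nodes of an exact SDP can then be located to within $2^{-2^\ell}$ in a number of operations polynomial in $n$, $\log b$ and $\ell$.*

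*Proof.* By Lemmas 12 and 13, the selected sleeve has $c_\sigma(t)=c^*$. Lemma 14 then gives correctness.

The coefficients have $B=O(b+\log n)$ bits, so the forest takes $O(n^4(n+\log b))$ operations. Each of the $O(n^2)$ values $c_\sigma(t)$ is approximated to within $\Gamma(K,B)/4$ in $O(n^2(n+\log b))$ further operations. By Lemma 1, this suffices to compare them with each other, with $\lambda$ and with the given rational.

For the last claim, apply Theorem 10 to the selected sleeve with the accuracy of Lemma 2. Increase $\ell$ by $O(\log b)$ to account for the lengths of the edges. ∎

## 5 Crossing Weighted Regions using Pairs of Sleeves

Now the surface is planar, the weights are positive integers and $\lambda=0$. As usual, travel along an edge is charged at the smallest weight of a face containing that edge. The cost assigned to a path by a sleeve is therefore at least its true cost.

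We consider polygonal paths whose nodes lie on edges and whose segments have positive length and each lie in one face. A segment contained in an edge is a *slide*, and any other segment is a *crossing*. A *run* is a sequence of consecutive crossings with no vertex among its interior nodes.

We use two results of Mitchell and Papadimitriou [17, Section 3 and Lemma 7.1]. First, some shortest path is polygonal in this sense. Second, there is a bound $K=O(n^2)$ on the number of segments in any run of a shortest path.

### 5.1 Algorithm

Compute $S(u)$ for every vertex $u$, with this value of $K$. Build a multigraph on the vertices with two kinds of links from $u$ to $v\ne u$.

1. There is a link for each $\sigma\in S(u)$ whose last edge contains $v$. It represents the paths that follow $\sigma$ to $v$.
2. There is a link for each edge $e$ and each pair $\sigma\in S(u)$, $\sigma'\in S(v)$ ending on $e$, in either direction. We also allow $\sigma$ to be empty if $u\in e$, and $\sigma'$ to be empty if $v\in e$. The link represents the paths that follow $\sigma$, travel along $e$, and then follow $\sigma'$ backward to $v$.

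By Section 2.1, each link is a chain program with at most $2K+1$ steps and coefficients of $B=O(b)$ bits. Travel along $e$ is a step from $e$ to itself, charged in a cheapest face containing $e$. The *weight* of a link is the optimal value of its program.

Let $N=n(2K+1)$. Use Theorem 10 to approximate every weight from above to within $\Gamma(N,B)/(4n)$. Run Dijkstra's algorithm on the approximate weights, and return the edge sequences of the links on the resulting path from $s$ to $t$.

### 5.2 Correctness and Analysis

Among the shortest polygonal paths from $s$ to $t$, choose $P$ with the fewest segments and, subject to that, with the most nodes at vertices. These nodes cut $P$ into *pieces*. The next lemma is essentially in [17]. We prove the form we need.

**Lemma 16.** *Each piece of $P$ contains at most one slide, and consecutive crossings in a piece lie in different faces.*

*Proof.* Two consecutive crossings in one face could be replaced by a single segment of no greater cost. This proves the second claim.

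Suppose a piece has slides $p_{i-1}p_i$ and $p_jp_{j+1}$, where $i\le j$, with only crossings between them. The nodes $p_i,\dots,p_j$ are interior to edges. If $i=j$, both slides lie on one edge and can be merged. So $i<j$.

Move $p_i$ along its edge by a signed distance $\theta$. Move $p_{i+1},\dots,p_j$ along their edges so that each crossing keeps its direction. This is possible because each crossing is transversal to the edges at its two ends. The positions of the nodes are affine in $\theta$. So are the lengths of all segments, as long as none of them vanishes.

The cost is therefore affine in $\theta$. Both signs of $\theta$ are feasible and $P$ is optimal, so the cost is constant. Increase $\theta$ until a segment vanishes or a moving node reaches a vertex. The limiting path costs no more than $P$. It has fewer segments, or equally many segments and more nodes at vertices. This contradicts the choice of $P$. ∎

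**Lemma 17.** *The distance from $s$ to $t$ in the multigraph equals the cost of $P$.*

*Proof.* Every link is realized by a path whose true cost is at most its weight. So the distance in the multigraph is at least the cost of $P$.

Conversely, consider a piece of $P$ from $u$ to $v$. By Lemma 16 it is either a single run, or a slide with a possibly empty run on each side.

Take a nonempty run from $u$ to a point $p$. Its first crossing ends on the edge opposite $u$ in some face, and consecutive crossings lie in different faces. Hence it follows a sleeve of length at most $K$, and that sleeve charges it its true cost. The run is a shortest path from $u$ to $p$, and no sleeve charges a path less than its true cost. By Lemma 12, some sleeve in $S(u)$ with the same last edge reaches $p$ at the same cost.

The same argument applies to a run ending at $v$, read backward. So some link from $u$ to $v$ has weight at most the cost of the piece. ∎

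**Theorem 18.** *Let $s$ and $t$ be vertices of a triangulated polygon, possibly with holes, that has $n$ vertices, $b$-bit integer coordinates and positive $b$-bit integer face weights. In $n^{O(1)}\log b$ real RAM operations one can:*

*(i) find the edge sequence of an exact weighted shortest path from $s$ to $t$, and*

*(ii) compare its cost exactly with a rational having $b$-bit numerator and denominator.*

*For any $\ell$, the nodes of an exact shortest path can then be located to within $2^{-2^\ell}$ in a number of operations polynomial in $n$, $\log b$ and $\ell$.*

*Proof.* A simple path in the multigraph has fewer than $n$ links. Its weight is thus an $(N,B)$-value, and is approximated to within $\Gamma(N,B)/4$. So the path found by Dijkstra's algorithm exceeds the minimum weight by less than $\Gamma(N,B)$. By Lemma 1 it has exactly the minimum weight. Lemma 17 gives (i), and Lemma 1 gives (ii).

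The forests contain $O(n^4)$ sleeves in all, so there are $O(n^8)$ links. Each takes $O(K^3(N+\log b))$ operations by Theorem 10. Together with Lemma 12, this gives the time bound. The last claim follows by applying Lemma 2 and Theorem 10 to each link of the path. ∎

## 6 Translating to the Turing Model

PosSLP is the problem of deciding whether a circuit with gates $+,-,\times$ and input 1 computes a positive integer. Allender et al. [4] showed that it lies in the counting hierarchy.

**Corollary 19.** *Deciding whether there is a descending path of length at most a given rational is in $\mathsf P^{\mathrm{PosSLP}}$. The same holds for the Weighted Region Problem.*

*Proof.* We remove the square roots by the method of [4, 20]. In a computation of $T$ operations, every value is algebraic, with degree at most $2^T$ and logarithmic Weil height $O(b2^T)$. By Liouville's inequality, every nonzero value has absolute value in $[1/H,H]$, for some $H$ with $\log\log H=O(T+\log b)$.

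Simulate the computation with rational approximations, and treat a number as zero if its absolute value is below $1/(2H)$. Each operation multiplies the current error by at most $H^{O(1)}$. So all sign tests are correct if every square root is computed to within $H^{-cT}$, for a large constant $c$.

To compute a square root, first find it to within a factor of 2 by binary search on the exponent. Then take $O(T+\log b)$ Newton steps. Store each rational as a pair of circuits, and answer sign tests with the oracle. ∎

The oracle cannot be removed without progress on an old question [14].

**Observation 20.** *Deciding whether $\sum_i\sqrt{p_i^2+q_i^2}\le L$, for positive integers $p_i,q_i,L$, reduces in polynomial time to the SDP decision problem.*

*Proof.* Place a chain with steps $(p_i,q_i)$ at height 0, and let $s$ and $t$ be its ends. For each node $(x,y,0)$ add the vertices $(x,\pm Y,1)$, where $Y>\sum q_i$. Triangulate the trapezoids on both sides of the chain. The chain is the set of all points of height 0, so it is the SDP. ∎

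## 7 Conclusion

The number of operations of our algorithms depends on the input numbers only through $\log b$. We do not know whether this dependence can be removed, which would allow arbitrary real coordinates. In the Turing model, the SDP problem now lies between the problem of Observation 20 and $\mathsf P^{\mathrm{PosSLP}}$, and it would be interesting to know whether it is equivalent to either.

We have not tried to reduce the exponent in Theorem 18. It is also natural to ask for exact algorithms for anisotropic costs. Section 3 relies on the homogeneity of the cost about each pivot and on the explicit form (2) of the singularities. Section 5 needs, in addition, a polynomial bound on the number of segments.
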